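\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\Var}{\operatorname{Var}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\fh}{\widehat f}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Optimal Bernstein Inequalities and UQ Bounds\\ for Hypocoercive MCMC Samplers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a Bernstein inequality for ergodic averages of non-reversible Markov processes in which the variance parameter is exactly the asymptotic variance $\sigma^2(f)$. The only assumption on the process is that its generator has an inverse of norm at most $\tau$ on centered $L^2$ functions. This covers the Langevin equation, randomized Hamiltonian Monte-Carlo, and the bouncy particle and zig-zag samplers. For bounded centered $f$, the coefficient of the linear term is $4\tau\|f\|_\infty\big(1+2\log(2\tau\Var[f]/\sigma^2(f))\big)$. A zig-zag sampler shows that this is optimal up to a numerical factor, so the logarithm-free inequality known for reversible processes is false for hypocoercive ones. For observables of the position we show that the logarithm can be removed. We deduce confidence intervals and uncertainty quantification (UQ) bounds with the sharp leading term, and we give extensions to discrete time and to unbounded observables.
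\end{abstract}

\section{Introduction and statement of the results}\label{sec:intro}

Suppose that we want to integrate a function against a Gibbs measure $d\nu_*=Z^{-1}e^{-V(q)}dq$. The Langevin equation, randomized Hamiltonian Monte-Carlo, and the bouncy particle and zig-zag samplers all do so by adding a momentum variable $p$. Each is a non-reversible Markov process $X_t=(Q_t,P_t)$ with invariant law $\mu_*=\nu_*\times\rho_*$, and $\mu_*[f]=\int f\,d\mu_*$ is estimated by
\[
F_T=\frac1T\int_0^T f(X_t)\,dt\,.
\]
For large $T$ the error is governed by the asymptotic variance $\sigma^2(f)=\lim_{T\to\infty}T\Var(F_T)$, computed for the stationary process. For finite $T$ one looks for a confidence interval of Bernstein type,
\begin{equation}\label{eq:CI}
P^\mu\Big(\big|F_T-\mu_*[f]\big|\le\sqrt{2v\eta}+b\eta\Big)\ge1-\delta\,,\qquad \eta=\frac1T\log\frac{2N}{\delta}\,,
\end{equation}
valid for all $T>0$ and $\delta\in(0,1)$. Here $P^\mu$ is the law of the process with $X_0\sim\mu$. We write $A$ for the generator, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and scalar product of $L^2(\mu_*)$, and $\fh=f-\mu_*[f]$. We always assume that $\|d\mu/d\mu_*\|<\infty$ and that $f$ is not almost surely constant.

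The central limit theorem \cite{Bha} forces $v\ge\sigma^2(f)$ in \eqref{eq:CI}. For reversible processes with spectral gap $1/\tau$ this value is reached. Building on \cite{Wu,Lez}, Gao, Guillin and Wu \cite{GGW} proved \eqref{eq:CI} for such processes with
\begin{equation}\label{eq:GGW}
v=\sigma^2(f)\,,\qquad b=\tau\|\fh\|_\infty\,,\qquad N=\|d\mu/d\mu_*\|\,;
\end{equation}
see \cite{Pau} for discrete time.

The samplers above have no Poincar\'e inequality in $L^2(\mu_*)$. By \cite{DMS,ADNR}, under suitable conditions on $V$ they satisfy the hypocoercive estimate
\begin{equation}\label{eq:hypo}
\langle-Ag,g\rangle_\epsilon\ge\Lambda(\epsilon)\Var_{\mu_*}[g]\,,\qquad g\in D(A)\,,
\end{equation}
for some $\epsilon\in(0,1)$ and $\Lambda(\epsilon)>0$, in a modified scalar product recalled in Section \ref{sec:samplers}. From this estimate Birrell and Rey-Bellet \cite{BRB} obtained \eqref{eq:CI} with
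\begin{equation}\label{eq:BRB}
v=\frac{(1+\epsilon)(1-\epsilon^2/4)}{1-\epsilon}\,\frac{2\Var_{\mu_*}[f]}{\Lambda(\epsilon)}\,,\qquad
b=\frac{(1+\epsilon)^2}{1-\epsilon}\,\frac{\|\fh\|_\infty}{\Lambda(\epsilon)}\,,\qquad
N=\frac{\|d\mu/d\mu_*\|}{\sqrt{1-\epsilon}}\,;
\end{equation}
see also \cite{Mon}. Later work replaced \eqref{eq:hypo} by the weaker assumption
\begin{equation}\label{eq:gap}
\|g\|\le\tau\|Ag\|\qquad\text{for all $g\in D(A)$ with $\mu_*[g]=0$}\,,
\end{equation}
known as a singular value gap or an iterated Poincar\'e inequality \cite{Cha,HL,EL}. Explicit values of $\tau$ for kinetic models can be found in \cite{BFLS,EL}. Under \eqref{eq:gap}, Huang and Li \cite{HL} proved a bound with $v$ of order $\tau\|\fh\|\|\fh\|_\infty$. Zhu \cite{Zhu} recently improved this to $v=32\tau\Var_{\mu_*}[f]$, with $b=8\tau\|\fh\|_\infty$ and $N=2$, for the stationary process.

In all of these non-reversible results, $v$ treats $f$ as if it were the slowest mode of the dynamics. One always has $\sigma^2(f)\le2\tau\Var_{\mu_*}[f]$, and the ratio of the two sides can be arbitrarily large. The resulting intervals are then too wide by an arbitrarily large factor, however long the simulation runs. Our first result removes this loss. We write $\log^+=\max\{\log,0\}$.

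\begin{theorem}{\bf(Confidence intervals with the asymptotic variance)}\label{thm:main}
Assume \eqref{eq:gap}. Let $f$ be bounded, and let $v>0$ satisfy $v\ge\sigma^2(f)$. Then \eqref{eq:CI} holds with
\begin{equation}\label{eq:b}
b=4\tau\|\fh\|_\infty\left(1+2\log^+\frac{2\tau\Var_{\mu_*}[f]}{v}\right),\qquad N=\frac32\left\|\frac{d\mu}{d\mu_*}\right\|.
\end{equation}
In particular, with probability at least $1-\delta$,
\begin{equation}\label{eq:uniform}
\big|F_T-\mu_*[f]\big|\le\sqrt{2\sigma^2(f)\,\eta}+\tau\|\fh\|_\infty\,\eta\left(6+8\log^+\frac1{\tau\eta}\right).
\end{equation}
\end{theorem}

The choice $v=\sigma^2(f)$ gives the smallest possible leading term. The choice $v=2\tau\Var_{\mu_*}[f]$ gives $b=4\tau\|\fh\|_\infty$, which already improves each of the three constants quoted from \cite{Zhu}.

In view of \eqref{eq:GGW}, one would like to have $v=\sigma^2(f)$ without the logarithm. This is possible for functions of the position, which are the observables of the original sampling problem.

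\begin{theorem}{\bf(Observables of the position)}\label{thm:position}
Let $X_t$ be a kinetic sampler, as defined in Section \ref{sec:samplers}, that satisfies \eqref{eq:hypo}. Then \eqref{eq:gap} holds with $\tau=(1+\epsilon/2)/\Lambda(\epsilon)$. Let $f$ be a bounded function of $q$ or, more generally, a bounded function with
\begin{equation}\label{eq:noflux}
\int p\,f(q,p)\,d\rho_*(p)=0\qquad\text{for $\nu_*$-almost every $q$}\,.
\end{equation}
Then \eqref{eq:CI} holds with $v=\sigma^2(f)$, $b=4\tau\|\fh\|_\infty$ and $N=\frac32\|d\mu/d\mu_*\|$.
\end{theorem}

For symmetric $\rho_*$, every function that is even in $p$ satisfies \eqref{eq:noflux}. Compared with \eqref{eq:BRB}, the optimal $v$ costs at most a factor $4$ in $b$ and a factor $3/2$ in $N$.

For general observables the logarithm is necessary, even if one accepts a constant multiple of $\sigma^2(f)$. In Section \ref{sec:samplers} we describe a zig-zag sampler on a circle of length $2L$. For every $L$ it satisfies \eqref{eq:hypo} with $\epsilon=1/2$ and $\Lambda(\epsilon)=1/20$, and hence \eqref{eq:gap} with $\tau=25$.

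\begin{theorem}{\bf(Optimality of the logarithm)}\label{thm:lower}
For this sampler let $f(q,p)=p$, so that $\mu_*[f]=0$ and $\|f\|_\infty=\Var_{\mu_*}[f]=1$. For every $K\ge1$ there are $c,C>0$ with the following property. If $x\ge C$ and $T\ge Cx$, then for some $L$ we have
\begin{equation}\label{eq:lower}
P^{\mu_*}\left(F_T>K\sqrt{\frac{2\sigma^2(f)\,x}{T}}+cL\,\frac xT\right)\ge e^{-x/2}\,,\qquad
L\ge\max\left\{\log\frac Tx\,,\ \log\frac{2\tau\Var_{\mu_*}[f]}{\sigma^2(f)}\right\}.
\end{equation}
For fixed $x$, every sufficiently large $L$ occurs as $T$ varies.
\end{theorem}

According to \eqref{eq:CI}, a deviation larger than $\sqrt{2vx/T}+bx/T$ has probability at most $2Ne^{-x}$. Thus, if $N$ is fixed and $v=K^2\sigma^2(f)$, then $b\ge cL$ for all large $L$. The second-order terms in \eqref{eq:b} and \eqref{eq:uniform} are therefore optimal up to numerical factors, whose best values we do not determine.

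A logarithm also appears in the theory of geometrically ergodic chains. Using regeneration, Lema\'nczyk \cite{Lem} proved a Bernstein inequality for $n$ steps with a constant multiple of $\sigma^2(f)$ and a factor $\log n$ in the linear term. An example of Adamczak \cite[Section 3.3]{Ada} shows that this factor is needed in that class. Those results involve the tails of regeneration times and do not assume an $L^2$ gap.

The same estimates control the bias caused by an error in the model. Let $(\widetilde X_t,\widetilde P)$ be any other c\`adl\`ag process, not necessarily Markov. Let $R(\widetilde P_T\|P^{\mu_*}_T)$ be the relative entropy of its law on $[0,T]$ with respect to that of the stationary sampler.

\begin{theorem}{\bf(UQ bounds with the asymptotic variance)}\label{thm:UQ}
With the assumptions and the constants $v,b$ of either Theorem \ref{thm:main} or Theorem \ref{thm:position},
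\begin{equation}\label{eq:UQ}
\left|\widetilde E\left[\frac1T\int_0^Tf(\widetilde X_t)\,dt\right]-\mu_*[f]\right|\le\sqrt{2v\eta_T}+b\eta_T\,,\qquad
\eta_T=\frac{\log(3/2)+R(\widetilde P_T\|P_T^{\mu_*})}{T}\,.
\end{equation}
\end{theorem}

For $v=\sigma^2(f)$, the leading term is the one found in \cite{DKPP} by linearizing for small relative entropy.

Our proofs study the principal eigenvalue $\kappa(z)$ of $A+z\fh$ for complex $z$. Perturbation theory alone, of the kind used for real $z$ in \cite{Lez,Zhu}, gives a coefficient $b$ that is linear in the ratio $\tau\Var_{\mu_*}[f]/v$. We reduce this ratio to its logarithm by using the ridge property $\Re\kappa(z)\le\kappa(\Re z)$. The reflection argument that exploits this property is adapted from the work of Michelen and Sahasrabudhe \cite{MS} and of Eremenko and Fryntov \cite{EF} on normal approximation from zero-free regions. To pass from $\kappa$ to finite times we use an estimate of Huang and Li \cite{HL}.

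Section \ref{sec:samplers} describes the samplers and the example on the circle. Section \ref{sec:conc} proves the four theorems and ends with extensions to Markov chains and to unbounded observables. Two auxiliary results are proved in Appendix \ref{app}.

\section{Hypocoercive MCMC samplers}\label{sec:samplers}

The position $q$ ranges over $\mathbb R^d$ or a torus, and $\rho_*$ is a centered probability measure with finite second moments. We set the mass and the temperature equal to one and write $\Pi g=\int g\,d\rho_*$. The standard examples have the following generators, where $\gamma>0$.
\begin{enumerate}
\item {\bf(Langevin equation)} Here $\rho_*$ is the standard Gaussian measure and
\[A=p\cdot\nabla_q-\nabla V\cdot\nabla_p+\gamma(\Delta_p-p\cdot\nabla_p)\,.\]
\item {\bf(Randomized Hamiltonian Monte-Carlo)} With the same $\rho_*$,
\[A=p\cdot\nabla_q-\nabla V\cdot\nabla_p+\gamma(\Pi-I)\,.\]
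\item {\bf(Bouncy particle sampler)} With the same $\rho_*$, and with $R$ reflecting $p$ in the hyperplane orthogonal to $\nabla V(q)$,
\[A=p\cdot\nabla_q+[p\cdot\nabla V]^+(R-I)+\gamma(\Pi-I)\,.\]
\item {\bf(Zig-zag sampler)} With $\rho_*$ uniform on $\{-1,1\}^d$, and with $R_i$ changing the sign of $p_i$,
\[A=p\cdot\nabla_q+\sum_i[p_i\,\partial_{q_i}V]^+(R_i-I)+\gamma(\Pi-I)\,.\]
\end{enumerate}

Let $\mathsf D$ be the closed operator $p\cdot\nabla_q\Pi$, denoted by $T\Pi$ in \cite{DMS,BRB}. In each example $A^*$ acts on functions of $q$ as $-p\cdot\nabla_q$, so that
\begin{equation}\label{eq:kinetic}
\Pi Ag=-\mathsf D^*g\qquad\text{for all $g$ in a core of $A$}\,.
\end{equation}
We call a process that satisfies \eqref{eq:kinetic} a \emph{kinetic sampler}. The operator $B=-(I+\mathsf D^*\mathsf D)^{-1}\mathsf D^*$ extends to a bounded operator with
\begin{equation}\label{eq:B}
B=\Pi B\,,\qquad\|B\|\le1/2\,;
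\end{equation}
see \cite{DMS} or \cite[Proposition 1]{BRB}. The scalar product in \eqref{eq:hypo} is
\[
\langle g,h\rangle_\epsilon=\langle g,h\rangle+\epsilon\langle g,(B+B^*)h\rangle\,.
\]
We use \eqref{eq:hypo} only through the next proposition, which is proved in Appendix \ref{app}. Its second part says that the ordinary Poincar\'e inequality, although false in general, holds for the solutions of certain Poisson equations.

\begin{proposition}\label{prop:hypo}
Suppose that a kinetic sampler satisfies \eqref{eq:hypo}, and set $\tau=(1+\epsilon/2)/\Lambda(\epsilon)$. Then:
\begin{enumerate}
\item The inequality \eqref{eq:gap} holds.
\item If $f$ is bounded and satisfies \eqref{eq:noflux}, and $u\in D(A)$ is centered with $-Au=\fh$, then $\|u\|^2\le\tau\langle-Au,u\rangle$.
\end{enumerate}
\end{proposition}

We now describe the example used in Theorem \ref{thm:lower}. Take the zig-zag sampler with $\gamma=1$ on the circle $\mathbb R/2L\mathbb Z$, with $V(q)=|q|$ for $q\in[-L,L]$. Every function has the form $g=g_0(q)+p\,g_1(q)$, and $\|g\|^2=\|g_0\|^2+\|g_1\|^2$. Let $\partial=d/dq$, with adjoint $\partial^*=-\partial+V'$ in $L^2(\nu_*)$. The generator is a bounded perturbation of $p\,\partial$, so $g\in D(A)$ exactly when $g_0$ and $g_1$ are periodic $H^1$ functions. Since $[pV']^+=(1+pV')/2$,
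\begin{equation}\label{eq:circle}
Ag=-\partial^*g_1+p\,(\partial g_0-2g_1)\,,\qquad Bg=-(I+\partial^*\partial)^{-1}\partial^*g_1\,.
\end{equation}
In particular \eqref{eq:kinetic} holds.

If $\varphi(0)=0$, integration by parts gives $\int_0^L\varphi^2e^{-q}dq\le2\int_0^L\varphi\varphi'e^{-q}dq$, and hence $\int_0^L\varphi^2e^{-q}dq\le4\int_0^L(\varphi')^2e^{-q}dq$. Applying this to $g_0-g_0(0)$ on both halves of the circle shows that $\partial^*\partial\ge1/4$ on centered functions. For centered $g$, the spectral theorem and \eqref{eq:circle} now give
\[
\langle-Ag,g\rangle=2\|g_1\|^2,\qquad
\langle-Ag,Bg\rangle\ge-\|g_1\|^2,\qquad
\langle-BAg,g\rangle\ge\tfrac15\|g_0\|^2-\|g_0\|\|g_1\|\,.
\]
Consequently, for every $L$,
\[
\langle-Ag,g\rangle_{1/2}\ge\tfrac1{10}\|g_0\|^2-\tfrac12\|g_0\|\|g_1\|+\tfrac32\|g_1\|^2\ge\tfrac1{20}\|g\|^2\,,
\]
and Proposition \ref{prop:hypo} gives \eqref{eq:gap} with $\tau=25$.

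\section{Concentration inequalities and UQ bounds via complex Feynman-Kac semigroups}\label{sec:conc}

We first treat general Markov processes satisfying \eqref{eq:gap}, and return to the samplers in Section \ref{sec:application}.

\subsection{Background}\label{sec:background}

For $v,b>0$ and $0\le\lambda<1/b$ set $\Psi_{v,b}(\lambda)=v\lambda^2/(2(1-b\lambda))$, and let $\Psi^*_{v,b}(r)=\sup_{0\le\lambda<1/b}\{\lambda r-\Psi_{v,b}(\lambda)\}$. We will need the identity \cite[Chapter 2]{BLM}
\begin{equation}\label{eq:legendre}
(\Psi_{v,b}^*)^{-1}(\eta)=\inf_{0<\lambda<1/b}\frac{\Psi_{v,b}(\lambda)+\eta}{\lambda}=\sqrt{2v\eta}+b\eta\,,\qquad\eta\ge0\,.
\end{equation}

Let $X_t$ be a c\`adl\`ag Markov process on a Polish space with invariant probability measure $\mu_*$. Its transition operators $T_t$ form a strongly continuous contraction semigroup on $L^2(\mu_*)$ with generator $A$. We allow complex-valued functions and extend $\langle g,h\rangle=\int gh\,d\mu_*$ \emph{bilinearly}. For bounded real $f$ and $z\in\mathbb C$, the Feynman-Kac semigroup
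\[
T_t^{zf}g(x)=E^x\left[g(X_t)\,e^{z\int_0^tf(X_s)ds}\right]
\]
has generator $A+zf$ with domain $D(A)$.

Let $L_0^2$ be the subspace of centered functions and $P^\perp$ the orthogonal projection onto it. This subspace is invariant under $T_t$ and $T_t^*$. Assume \eqref{eq:gap}. For $s>0$ and centered $g\in D(A)$, dissipativity gives $\|(s-A)g\|\ge\|Ag\|\ge\|g\|/\tau$. The resolvent on $L^2_0$ thus stays bounded as $s\downarrow0$, so
\[
U=(-A)^{-1}\quad\text{exists on $L_0^2$, and}\quad\|U\|\le\tau\,.
\]
Put $u=U\fh$ and $u^*=U^*\fh$. For the stationary process,
\[
\Var\int_0^Tf(X_t)\,dt=2\int_0^T\langle\fh,u-T_tu\rangle\,dt=2T\langle\fh,u\rangle-2\langle u^*,u-T_Tu\rangle\,.
\]
Hence $\sigma^2(f)=2\langle\fh,u\rangle$. We also define
\begin{equation}\label{eq:chi}
\chi(f)=\frac2\tau\,\|u\|\,\|u^*\|\le2\tau\Var_{\mu_*}[f]\,.
\end{equation}

\subsection{Concentration inequalities}

The following theorem is a slightly stronger form of Theorem \ref{thm:main}.

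\begin{theorem}{\bf(Concentration inequalities)}\label{thm:conc}
Assume \eqref{eq:gap}. Let $f$ be bounded, let $v>0$ satisfy $v\ge\sigma^2(f)$, and set
\begin{equation}\label{eq:bchi}
b=4\tau\|\fh\|_\infty\times\begin{cases}1&\text{if }\chi(f)\le4v\,,\\ 1+2\log(\chi(f)/v)&\text{otherwise}\,.\end{cases}
\end{equation}
Then for $T>0$ and $0\le\lambda<1/b$,
\begin{equation}\label{eq:mgf}
\big\|T_T^{\pm\lambda\fh}1\big\|\le\tfrac32\,e^{T\Psi_{v,b}(\lambda)}\,.
\end{equation}
Consequently, for $r\ge0$,
\begin{equation}\label{eq:tail}
P^\mu\big(\pm(F_T-\mu_*[f])\ge r\big)\le\frac32\left\|\frac{d\mu}{d\mu_*}\right\|e^{-T\Psi^*_{v,b}(r)}\,.
\end{equation}
\end{theorem}

Replacing $A$ by $\tau A$ and $f$ by $\fh/\|\fh\|_\infty$ divides both $\sigma^2(f)$ and $\chi(f)$ by $\tau\|\fh\|_\infty^2$. It leaves \eqref{eq:mgf} unchanged once $T,\lambda,v$ are rescaled accordingly. For the proof we may therefore assume
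\begin{equation}\label{eq:norm}
\tau=1\,,\qquad\mu_*[f]=0\,,\qquad\|f\|_\infty=1\,.
\end{equation}
We abbreviate $\sigma^2=\sigma^2(f)$ and $\chi=\chi(f)$. The first lemma constructs the principal eigenvalue.

\begin{lemma}\label{lem:kappa}
Under \eqref{eq:gap} and \eqref{eq:norm} there is an analytic function $\kappa$ on $\{|z|<1/3\}$, real on the real axis, with the following properties.
\begin{enumerate}
\item $\kappa(z)$ is an eigenvalue of $A+zf$, and $|\kappa(z)|\le3|z|^2$. With $\theta=|z|+|\kappa(z)|$,
\begin{equation}\label{eq:cubic}
\left|\kappa(z)-\frac{\sigma^2z^2}2\right|\le\frac{\chi|z|^2}{2}\,\frac{\theta}{1-\theta}\,.
\end{equation}
\item For real $\lambda$ with $|\lambda|\le1/4$ and all $t\ge0$,
\begin{equation}\label{eq:twosided}
\tfrac23\,e^{t\kappa(\lambda)}\le\mu_*\big[T_t^{\lambda f}1\big]\le\big\|T_t^{\lambda f}1\big\|\le\tfrac32\,e^{t\kappa(\lambda)}\,.
\end{equation}
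\item $\Re\kappa(z)\le\kappa(\Re z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $z,k\in\mathbb C$ with $|z|+|k|<1$, define $W$ on $L^2_0$ by $Wg=P^\perp((zf-k)g)$. This operator is symmetric for the bilinear pairing, and $\|W\|\le|z|+|k|$. Set
\[
w=z(I-UW)^{-1}u\,,\qquad w^*=z(I-U^*W)^{-1}u^*\,.
\]
Expanding in Neumann series and transposing each term, we find
\[
z\langle f,w\rangle=z\langle f,w^*\rangle=z^2\sum_{j\ge0}\langle f,(UW)^jUf\rangle=:\Phi(z,k)\,.
\]
The function $\Phi$ is analytic, and
\begin{equation}\label{eq:Phi}
\|w^*\|\le\frac{|z|}{1-|z|-|k|}\,,\qquad|\Phi(z,k)|\le\frac{|z|^2}{1-|z|-|k|}\,.
\end{equation}
If $|z|<1/3$ and $|k|=1/3$, then $|\Phi(z,k)|<|k|$. By Rouch\'e's theorem the equation $k=\Phi(z,k)$ has exactly one root $\kappa(z)$ in $\{|k|<1/3\}$, and this root is simple. It is analytic in $z$ by the implicit function theorem, and real for real $z$ by uniqueness. By \eqref{eq:Phi}, $|\kappa(z)|\le3|z|^2$.

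From now on take $k=\kappa(z)$, and put $h=1+w$ and $h^*=1+w^*$. Since $w=U(zf+Ww)$, we have $h\in D(A)$ and $-Ah=P^\perp((zf-k)h)$. Moreover $\mu_*[(zf-k)h]=\Phi(z,k)-k=0$. Thus $(A+zf)h=\kappa(z)h$, and in the same way $(A^*+zf)h^*=\kappa(z)h^*$. Separating the term $j=0$ in $\Phi$ gives
\[
\kappa(z)=\tfrac12\sigma^2z^2+z^2\big\langle u^*,W(I-UW)^{-1}u\big\rangle\,,
\]
which implies \eqref{eq:cubic}. The equation for $h^*$ and $\mu_*[h^*]=1$ also give
\begin{equation}\label{eq:dual}
\big\langle h^*,T_t^{zf}1\big\rangle=e^{t\kappa(z)}\,.
\end{equation}

(2) Let $\lambda\in(-1/3,1/3)$ and $g_t=T_t^{\lambda f}1>0$. Following \cite{HL}, we note that $g_t\in D(A)$ and
\[
|Ag_t|=\big|\lambda T_t^{\lambda f}f-\lambda fg_t\big|\le2|\lambda|\,g_t\,.
\]
By \eqref{eq:gap} we get $\|P^\perp g_t\|\le2|\lambda|\|g_t\|$, and so $\mu_*[g_t]\ge\sqrt{1-4\lambda^2}\,\|g_t\|$. Now \eqref{eq:dual} yields
\begin{equation}\label{eq:angle}
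e^{t\kappa(\lambda)}=\mu_*[g_t]+\langle w^*,P^\perp g_t\rangle\ge\Big(\sqrt{1-4\lambda^2}-2|\lambda|\,\|w^*\|\Big)\|g_t\|\,.
\end{equation}
Suppose that $|\lambda|\le1/4$. Inserting $|\kappa(\lambda)|\le3/16$ in \eqref{eq:Phi} gives $|\kappa(\lambda)|\le1/9$, and then $\|w^*\|\le9/23$. The bracket in \eqref{eq:angle} is at least $\sqrt3/2-9/46>2/3$, which proves the upper bound in \eqref{eq:twosided}. Since $\|P^\perp g_t\|\le\mu_*[g_t]/\sqrt3$, the equality in \eqref{eq:angle} gives $e^{t\kappa(\lambda)}\le\frac32\mu_*[g_t]$, which is the lower bound.

(3) For every $\lambda\in(-1/3,1/3)$ we have $\|w^*\|\le1$, so the bracket in \eqref{eq:angle} is at least $(\sqrt5-2)/3>1/13$. Let $\lambda=\Re z$. Then $|T_t^{zf}1|\le g_t$ pointwise, and \eqref{eq:dual}, with $h^*$ now taken at $z$, gives
\[
e^{t\Re\kappa(z)}\le\|h^*\|\,\|g_t\|\le13\,\|h^*\|\,e^{t\kappa(\lambda)}\,.
\]
The claim follows as $t\to\infty$.
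\end{proof}

The second lemma produces the logarithm. It concerns analytic functions only and is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:ridge}
Let $\ell\ge2a>0$. Let $\phi$ be analytic near the rectangle $\{|\Re z|\le\ell,\ |\Im z|\le2a\}$ and real on the real axis, with $\phi(0)=\phi'(0)=0$ and $0\le\phi''(0)\le v$. Suppose that on this rectangle
\[
\Re\phi(z)\le\phi(\Re z)\,,\qquad\big|\phi(z)-\tfrac12\phi''(0)z^2\big|\le D\,,
\]
where
\begin{equation}\label{eq:ridgecond}
8D\le v\,a^2\sinh\big(\pi(\ell-a)/a\big)\,.
\end{equation}
Then $\phi(\lambda)\le\Psi_{v,2/a}(\lambda)$ for $0\le\lambda<a/2$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:conc}]
Assume \eqref{eq:norm}. The constants are the same for $f$ and $-f$, and $b\ge4$. By \eqref{eq:twosided}, the bound \eqref{eq:mgf} therefore follows from
\begin{equation}\label{eq:goal}
\kappa(\lambda)\le\Psi_{v,b}(\lambda)\,,\qquad0\le\lambda<1/b\,.
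\end{equation}
For $0\le\lambda<1/4$ we have $\theta\le\lambda+3\lambda^2\le\lambda/(1-3\lambda)$, so \eqref{eq:cubic} gives
\[
\kappa(\lambda)\le\frac{\lambda^2}2\left(\sigma^2+\frac{\chi\lambda}{1-4\lambda}\right).
\]
This implies \eqref{eq:goal} whenever $\chi/v\le b$, and in particular when $\chi\le4v$. In the other case of \eqref{eq:bchi} we have $\chi/v=e^{(b-4)/8}$. By convexity and $e^{13/4}<26$, this is at most $b$ for $4\le b\le30$.

It remains to treat $b>30$. We apply Lemma \ref{lem:ridge} to $\kappa$ with $\ell=3/10$ and $a=2/b<1/15$. The rectangle lies in $\{|z|<1/3\}$, because $\ell^2+4a^2<1/9$. By \eqref{eq:cubic} we have $\kappa(0)=\kappa'(0)=0$ and $\kappa''(0)=\sigma^2$, and since $\theta<2/3$ we may take $D=\chi/9$. Condition \eqref{eq:ridgecond} becomes
\[
\tfrac29\,b^2e^{(b-4)/8}\le\sinh\big(\pi(3b/20-1)\big)\,.
\]
At $b=30$ the left side is less than $5200$ and the right side is greater than $29000$. For $b\ge30$ the logarithmic derivative of the left side is less than $1/5$, while that of the right side is greater than $3\pi/20$. The condition thus holds, and \eqref{eq:goal} is proved.

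Finally, the Cauchy-Schwarz inequality gives
\[
E^\mu\Big[e^{\pm\lambda\int_0^T\fh(X_t)dt}\Big]\le\|d\mu/d\mu_*\|\,\big\|T_T^{\pm\lambda\fh}1\big\|\,,
\]
and \eqref{eq:tail} follows from Markov's inequality after optimizing over $\lambda$.
\end{proof}

\begin{corollary}{\bf(Confidence intervals)}\label{cor:CI}
In the setting of Theorem \ref{thm:conc}, the bound \eqref{eq:CI} holds with $b$ given by \eqref{eq:bchi} and $N=\frac32\|d\mu/d\mu_*\|$.
\end{corollary}

\begin{proof}
Take $r=\sqrt{2v\eta}+b\eta$ in \eqref{eq:tail}. By \eqref{eq:legendre}, each of the two tails has probability at most $Ne^{-T\eta}=\delta/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:chi}, the constant $b$ in \eqref{eq:bchi} is at most the one in \eqref{eq:b}, so Corollary \ref{cor:CI} gives the first claim. For \eqref{eq:uniform}, choose $v=\max\{\sigma^2(f),\,2\tau^2\|\fh\|_\infty^2\eta\}$. Then
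\[
\sqrt{2v\eta}\le\sqrt{2\sigma^2(f)\eta}+2\tau\|\fh\|_\infty\eta\,,\qquad\frac{2\tau\Var_{\mu_*}[f]}{v}\le\frac1{\tau\eta}\,.\qedhere
\]
\end{proof}

\subsection{Robustness bounds under model-form uncertainty}

\begin{proof}[Proof of Theorem \ref{thm:UQ}]
We argue as in \cite{DKPP,BRB}. Let $v,b$ be as in Theorem \ref{thm:conc}, and let $\Delta$ be the quantity inside the absolute value in \eqref{eq:UQ}. For $0<\lambda<1/b$, the Gibbs variational principle on path space and \eqref{eq:mgf} give
\[
\pm\lambda T\Delta\le\log E^{\mu_*}\Big[e^{\pm\lambda\int_0^T\fh(X_t)dt}\Big]+R(\widetilde P_T\|P_T^{\mu_*})\le T\big(\Psi_{v,b}(\lambda)+\eta_T\big)\,.
\]
Divide by $\lambda T$ and use \eqref{eq:legendre}. This covers the constants of Theorem \ref{thm:main}. It also covers those of Theorem \ref{thm:position}, which is shown below to be a case of Theorem \ref{thm:conc}.
\end{proof}

If the expected time averages of $f(\widetilde X_t)$ converge to $\widetilde\mu_*[f]$ and $\eta_T\to\eta_\infty$, we obtain the steady state bound $|\widetilde\mu_*[f]-\mu_*[f]|\le\sqrt{2v\eta_\infty}+b\eta_\infty$.

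\subsection{Application to hypocoercive samplers}\label{sec:application}

\begin{proof}[Proof of Theorem \ref{thm:position}]
Proposition \ref{prop:hypo} gives \eqref{eq:gap} and
\begin{equation}\label{eq:onefunction}
\|u\|^2\le\tau\langle-Au,u\rangle=\tfrac12\tau\sigma^2(f)\,.
\end{equation}
In particular $\sigma^2(f)>0$. Since $A$ is dissipative, $U+U^*$ is a nonnegative self-adjoint operator, and its norm is at most $2\tau$. Therefore
\[
\|u+u^*\|^2\le2\tau\langle\fh,(U+U^*)\fh\rangle=2\tau\sigma^2(f)\,.
\]
It follows that $\|u^*\|\le3(\tau\sigma^2(f)/2)^{1/2}$, and so $\chi(f)\le3\sigma^2(f)$. With $v=\sigma^2(f)$ we are in the first case of \eqref{eq:bchi}, and Corollary \ref{cor:CI} applies.
\end{proof}

\begin{remark}
The gain over \eqref{eq:BRB} is unbounded even for a fixed sampler. For the example \eqref{eq:circle} and $f=f(q)$, solving the Poisson equation gives $\sigma^2(f)=4\langle\fh,(\partial^*\partial)^{-1}\fh\rangle$. Thus $\sigma^2(f)/\Var_{\mu_*}[f]$ tends to zero along the eigenfunctions of $\partial^*\partial$.
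\end{remark}

We turn to the lower bound. For $f=p$, the integral $S_T=TF_T$ is the total displacement of the particle. The particle stays near $q=0$ most of the time, and at a rate of order $e^{-L}$ it travels once around the circle. One thus expects $S_T$ to have Poissonian fluctuations with jumps of size $2L$, although $\tau\|f\|_\infty$ does not depend on $L$. The proof makes this precise by computing $\kappa$.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Undo the normalization \eqref{eq:norm} in Lemma \ref{lem:kappa}, with $\tau=25$. For $0\le\lambda\le1/100$ we obtain a real eigenvalue $\kappa=\kappa(\lambda)$ of $A+\lambda p$ such that $\kappa''(0)=\sigma^2(f)$ and
\begin{equation}\label{eq:zzmgf}
\tfrac23e^{T\kappa(\lambda)}\le E^{\mu_*}\big[e^{\lambda S_T}\big]\le\tfrac32e^{T\kappa(\lambda)}\,.
\end{equation}
Jensen's inequality shows that $\kappa\ge0$.

\emph{Step 1: the eigenvalue.} Extend an eigenfunction $h$ periodically to $q\in\mathbb R$, and write $e^{\lambda q}h=g_0+pg_1$. By \eqref{eq:circle},
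\[
g_0'=(2+\kappa)g_1\,,\qquad g_1'=\kappa g_0+V'g_1\,.
\]
On the intervals where $V'=\pm1$, the matrix of this system is $H_\pm\pm\frac12I$, where
\[
H_\pm=\begin{pmatrix}\mp1/2&2+\kappa\\ \kappa&\pm1/2\end{pmatrix},\qquad H_\pm^2=\omega^2I\,,\qquad\omega=\sqrt{\tfrac14+\kappa(2+\kappa)}\,.
\]
The transfer matrix from $-L$ to $L$ is $e^{LH_+}e^{LH_-}$. It has determinant one and eigenvalue $e^{2\lambda L}$, so its trace is $2\cosh(2\lambda L)$. On the other hand, $e^{LH_\pm}=\cosh(\omega L)I+\omega^{-1}\sinh(\omega L)H_\pm$ and $\operatorname{tr}(H_+H_-)=2\kappa(2+\kappa)-\frac12$. Comparing the two expressions for the trace gives
\begin{equation}\label{eq:floquet}
\kappa(2+\kappa)\,\frac{\sinh^2(\omega L)}{\omega^2}=\sinh^2(\lambda L)\,.
\end{equation}
Put $\zeta_L=1/(8\sinh^2(L/2))$. Letting $\lambda\to0$ in \eqref{eq:floquet} gives the first relation below. The second holds because $\omega\ge1/2$ and $\sinh(\omega L)/\omega$ increases with $\omega$:
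\begin{equation}\label{eq:zzvar}
\sigma^2(f)=2L^2\zeta_L\,,\qquad\kappa(\lambda)\le\zeta_L\sinh^2(\lambda L)\,.
\end{equation}
Fix $y\ge2$, take $\lambda=y/L$, and let $L\to\infty$. By \eqref{eq:zzvar} we have $L\kappa\to0$, and hence $L(\omega-1/2)\to0$. Then \eqref{eq:floquet} shows that $\kappa(y/L)/\zeta_L\to\sinh^2y>e^{2y}/5$. So there is $L_0(y)\ge100(y+1)$ such that, for $L\ge L_0(y)$,
\begin{equation}\label{eq:zzkappa}
\kappa(y/L)\ge\tfrac15\zeta_Le^{2y}\,,\qquad\kappa\big((y+1)/L\big)\le2\zeta_Le^{2y}\,.
\end{equation}

\emph{Step 2: the parameters.} Given $K$, choose $y\ge2$ so large that
\[
Ke^{-y}\le c:=\frac1{80\,y(y+1)}\,,
\]
and let $C=\max\{40(y+1),e^{L_0(y)}\}$. For $x\ge C$ and $T\ge Cx$, put $\xi=x/(4(y+1))\ge10$ and define $L$ by
\[
T\zeta_Le^{2y}=\xi\,.
\]
Then $L$ is a continuous and unbounded function of $T$. Since $2e^L\ge1/\zeta_L\ge2T/x$, we have $L\ge\log(T/x)\ge L_0(y)$. By \eqref{eq:zzvar} we also have $2\tau\Var_{\mu_*}[f]/\sigma^2(f)\le50e^L/L^2\le e^L$.

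\emph{Step 3: the deviation.} Consider the event $\mathcal E=\{S_T>2cLx\}=\{yS_T/L>\xi/10\}$. Splitting the expectation according to $\mathcal E$ and using H\"older's inequality, \eqref{eq:zzmgf} and \eqref{eq:zzkappa}, we get
\[
\tfrac23e^{\xi/5}\le E^{\mu_*}\big[e^{yS_T/L}\big]\le e^{\xi/10}+\big(\tfrac32e^{2\xi}\big)^{y/(y+1)}P^{\mu_*}(\mathcal E)^{1/(y+1)}\,.
\]
For $\xi\ge10$ we have $\frac23e^{\xi/5}-e^{\xi/10}\ge\frac32$. Hence $P^{\mu_*}(\mathcal E)\ge e^{-2(y+1)\xi}=e^{-x/2}$. Finally, by \eqref{eq:zzvar},
\[
K\sqrt{2\sigma^2(f)Tx}=2KLe^{-y}\sqrt{\xi x}\le cLx\,,
\]
so $\mathcal E$ is contained in the event in \eqref{eq:lower}.
\end{proof}

\begin{remark}
The logarithm is needed in Theorem \ref{thm:UQ} as well. Take for $\widetilde P$ the law $P^{\mu_*}$ conditioned on $\mathcal E$. Its relative entropy is at most $x/2$, so $\eta_T\le x/T$, and its bias exceeds $K\sqrt{2\sigma^2(f)\eta_T}+cL\eta_T$.
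\end{remark}

\subsection{Discrete time and unbounded observables}

Condition \eqref{eq:gap} allows periodic motion. For this reason the discrete-time result is a consequence of the continuous-time one.

\begin{corollary}{\bf(Markov chains)}
Let $Y_k$ be a Markov chain on a Polish space with transition operator $\mathsf P$ and invariant law $\mu_*$. Suppose that $\|g\|\le\tau_0\|(I-\mathsf P)g\|$ for all centered $g$. Then Theorem \ref{thm:main} holds for $\frac1n\sum_{k=0}^{n-1}f(Y_k)$, with $T=n$, $\tau=\tau_0+1/2$, and $\sigma^2(f)$ the asymptotic variance of the chain, provided that the radius of the interval is increased by $2\|\fh\|_\infty/n$.
\end{corollary}

\begin{proof}
Let $s$ be uniform on $[0,1)$ and independent of the chain, and set $X_t=(Y_{\lfloor s+t\rfloor},\,s+t\bmod1)$. This is a Markov process with invariant law $\mu_*\times ds$. Let $g\in D(A)$ be centered, and denote averaging over the first variable by a bar. We use $\|g-T_tg\|\le t\|Ag\|$ twice. Since $T_1$ acts as $\mathsf P$ in the first variable, $\|g-\bar g\|\le\tau_0\|g-T_1g\|\le\tau_0\|Ag\|$. Since $\overline{T_tg}$ is the translate of $\bar g$ by $t$, we have $\bar g=\int_0^1(\bar g-\overline{T_tg})\,dt$, and so $\|\bar g\|\le\frac12\|Ag\|$. This proves \eqref{eq:gap}. Finally,
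\[
\left|\int_0^nf(X_t)\,dt-\sum_{k=0}^{n-1}f(Y_k)\right|=s\,|f(Y_n)-f(Y_0)|\le2\|\fh\|_\infty\,.
\]
Hence the two asymptotic variances agree, and Theorem \ref{thm:main} gives the claim.
\end{proof}

Lemma \ref{lem:ridge} also applies to unbounded observables when the semigroup is hypercontractive. For the Langevin equation with a convex potential, hypercontractivity is studied in \cite{LL} under a logarithmic Sobolev inequality.

\begin{theorem}{\bf(Unbounded observables)}
Suppose that $T_{t_0}$ and $T_{t_0}^*$ are contractions from $L^2(\mu_*)$ to $L^4(\mu_*)$ for some $t_0>0$, and that $\mu_*[e^{|\fh|/M}]\le2$. Let $v>0$ satisfy $v\ge\sigma^2(f)$. Then \eqref{eq:CI} holds with
\[
b=Ct_0M\left(1+\log^+\frac{t_0M^2}{v}\right),\qquad N=C\left\|\frac{d\mu}{d\mu_*}\right\|,
\]
where $C$ is a universal constant.
\end{theorem}

\begin{proof}
Rescale so that $t_0=1/2$, $M=1$ and $\mu_*[f]=0$. Below, $c$ and $C$ denote universal constants. For bounded, real, centered $g$, expanding $\|1+sT_{1/2}g\|_{L^4}\le\|1+sg\|$ to second order in $s$ gives $3\|T_{1/2}g\|^2\le\|g\|^2$. Hence $T_1$ has norm at most $1/3$ on $L_0^2$.

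Let $1\le t\le2$ and $|z|\le1/8$. Jensen's inequality in the time variable gives
\begin{align*}
\big|\langle g,(T_t^{zf}-T_t)h\rangle\big|&\le\frac1t\int_0^t\big\langle T_s^*|g|,\,(e^{2|zf|}-1)\,T_{t-s}|h|\big\rangle\,ds\\
&\le\big\|e^{2|zf|}-1\big\|_{L^4}\|g\|\|h\|\le8|z|\,\|g\|\|h\|\,.
\end{align*}
The second step uses that $s$ or $t-s$ is at least $1/2$. The third uses convexity and $\|e^{|f|/4}-1\|_{L^4}\le1$. Thus $T_1^{zf}$ is analytic in $z$, by dominated convergence, and lies within $8|z|$ of $T_1$.

The resolvent of $T_1$ has norm at most $6$ outside the discs $\{|\zeta|<1/2\}$ and $\{|\zeta-1|<1/4\}$. Let $\mathsf E_z$ be the Riesz projection of $T_1^{zf}$ for the second disc. A Neumann series shows that, for $|z|\le c$, we have $\|\mathsf E_z-\mathsf E_0\|\le1/2$, so $\mathsf E_z$ has rank one. Write the corresponding eigenvalue as $e^{\kappa(z)}$, with $\kappa$ analytic and $|\kappa|\le1$. Integrating the resolvent over $\{|\zeta|=1/2\}$ gives
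\begin{equation}\label{eq:riesz}
\big\|T_n^{zf}-e^{n\kappa(z)}\mathsf E_z\big\|\le C2^{-n}\,,\qquad n=0,1,2,\dots
\end{equation}
Since $|\langle1,\mathsf E_z1\rangle-1|\le1/2$, it follows that $\frac1n\log\mu_*[T_n^{zf}1]\to\kappa(z)$ uniformly on $\{|z|\le c\}$. Therefore $\kappa$ is real on the real axis, $\Re\kappa(z)\le\kappa(\Re z)$, $\kappa(0)=\kappa'(0)=0$, and $\kappa''(0)=\sigma^2(f)$. Cauchy's estimate gives $\sigma^2(f)\le C$.

Lemma \ref{lem:ridge} now applies with $\ell=c/2$, a universal $D$, and $1/a=C(1+\log^+(1/v))$ for $C$ large enough. It gives $\kappa(\lambda)\le\Psi_{v,b}(\lambda)$ for $0\le\lambda<1/b$, where $b=2/a$. For $T\ge1$, write $T=n+t$ with $t\in[1,2]$. Then $\|T_t^{\lambda f}\|\le2$ and \eqref{eq:riesz} give $\|T_T^{\lambda f}1\|\le Ce^{T\Psi_{v,b}(\lambda)}$. For $T<1$, Jensen's inequality gives $\|T_T^{\lambda f}1\|^2\le\mu_*[e^{2\lambda|f|}]\le2$. So \eqref{eq:mgf} holds with $C$ in place of $3/2$, and we conclude as in Corollary \ref{cor:CI}.
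\end{proof}

\appendix

\section{Additional proofs}\label{app}

We begin with the consequences of the hypocoercive estimate stated in Section \ref{sec:samplers}.

\begin{proof}[Proof of Proposition \ref{prop:hypo}]
Let $J=(I+\mathsf D^*\mathsf D)^{-1}$, a bounded nonnegative operator. By \eqref{eq:kinetic} we have $Bg=J\Pi Ag$ on a core of $A$, and by continuity on all of $D(A)$. Since $B=\Pi B$, for real $g\in D(A)$,
\[
\langle Ag,Bg\rangle=\langle\Pi Ag,J\Pi Ag\rangle\ge0\,.
\]
For centered $g$, the estimate \eqref{eq:hypo} therefore implies
\begin{equation}\label{eq:reduced}
\Lambda(\epsilon)\|g\|^2\le\langle-Ag,g\rangle-\epsilon\langle BAg,g\rangle\,.
\end{equation}
By \eqref{eq:B} the right side is at most $(1+\epsilon/2)\|Ag\|\|g\|$, which proves (1).

Because $\rho_*$ is centered, $\fh$ satisfies \eqref{eq:noflux} whenever $f$ does. Then $\fh$ is orthogonal to every function $p\cdot\nabla_q\Pi g$, that is, to the range of $\mathsf D$. Hence $\mathsf D^*\fh=0$ and $BAu=-B\fh=0$. Taking $g=u$ in \eqref{eq:reduced} proves (2).
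\end{proof}

It remains to prove the lemma on ridge functions. The first step is a version of the reflection argument of \cite{MS,EF} with explicit constants. The second is Rogosinski's coefficient bound for typically real functions \cite{Rog}.

\begin{proof}[Proof of Lemma \ref{lem:ridge}]
\emph{Step 1.} We show that
\begin{equation}\label{eq:Im}
\Im\phi'(x+is)\ge-\tfrac12vs\qquad\text{for }|x|\le a\,,\ 0<s\le a\,.
\end{equation}
Fix $s$. On $[-\ell,\ell]\times[0,s]$ consider the harmonic function
\[
H(x,y)=\Re\phi\big(x+i(s-y)\big)-\Re\phi\big(x+i(s+y)\big)\,.
\]
We have $H(x,0)=0$, and $H(x,s)\ge0$ by the ridge property. The quadratic part of $\phi$ contributes $2\phi''(0)sy\ge0$ to $H$, so $H\ge-2D$ everywhere. The function
\[
\Omega(x,y)=\frac2\pi\arctan\frac{\sin(\pi y/s)}{\sinh(\pi(\ell-x)/s)}
\]
is bounded, nonnegative and harmonic in the half-strip $\{x<\ell,\ 0<y<s\}$. Its boundary value is $0$ on the horizontal sides and $1$ on the vertical side. Consequently
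\[
H(x,y)+2D\big(\Omega(x,y)+\Omega(-x,y)\big)
\]
is bounded and harmonic in $(-\ell,\ell)\times(0,s)$, with nonnegative boundary values away from the corners. By the maximum principle it is nonnegative. It vanishes at $y=0$, so its $y$-derivative there is nonnegative. Now
\[
\partial_yH(x,0)=2\Im\phi'(x+is)\,,\qquad\partial_y\Omega(x,0)=\frac{2}{s\sinh(\pi(\ell-x)/s)}\,.
\]
For $|x|\le a$ we obtain
\[
\frac{\Im\phi'(x+is)}{s}\ge-\frac{4D}{s^2\sinh(\pi(\ell-a)/s)}\ge-\frac{4D}{a^2\sinh(\pi(\ell-a)/a)}\,.
\]
The last inequality holds because $t^{-2}\sinh t$ increases for $t\ge2$, and $\pi(\ell-a)/a\ge\pi$. Together with \eqref{eq:ridgecond}, this proves \eqref{eq:Im}.

\emph{Step 2.} Let $\psi(z)=\phi'(z)+vz/2=\sum_{j\ge1}c_jz^j$. The coefficients are real, and $c_1=\phi''(0)+v/2\le3v/2$. By \eqref{eq:Im}, $\Im\psi(ae^{it})\ge0$ for $0\le t\le\pi$. Since $|\sin jt|\le j\sin t$ on this interval,
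\[
|c_j|a^j=\left|\frac2\pi\int_0^\pi\Im\psi(ae^{it})\sin(jt)\,dt\right|\le j\,c_1a\le\tfrac32\,jva\,.
\]
For $j\ge2$ we have $3j/(j+1)\le2^{j-1}$. Hence, for $0\le\lambda<a/2$,
\[
\phi(\lambda)=\frac{\phi''(0)\lambda^2}2+\sum_{j\ge2}\frac{c_j\lambda^{j+1}}{j+1}
\le\frac{v\lambda^2}{2}\sum_{j\ge1}\left(\frac{2\lambda}a\right)^{j-1}=\Psi_{v,2/a}(\lambda)\,.\qedhere
\]
\end{proof}

\end{document}
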